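# Large deviations and metastability on all polynomial time scales in adaptive dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the individual-based model of adaptive dynamics on a finite trait graph, with carrying capacity $K$ and mutation probability $\mu=K^{-1/\alpha}$. Under Volterra's stability condition on the competition, we prove a sample-path large deviation principle with speed $\ln K$ for the logarithmic population sizes. It holds for every $\alpha<1$ and all but countably many $\alpha>1$. From it we determine, at the level of exponents, the occupation and hitting times of evolutionary stable conditions on every polynomial time scale, including when evolution runs in cycles. For $\alpha>1$ this second result assumes that the fast dynamics comes to rest. Finally, we disprove the prediction of Esser and Kraut that a cycle is left through a shortest fitness valley, at a time of order $1/(K\mu^L)$.

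## 1. Introduction

Let $V$ be a finite directed graph without loops, with edges $u\to v$ and directed distance $\operatorname{dist}$. The number $N_v$ of individuals of trait $v$ changes through three kinds of *channels*:

- clonal births, at rate $(1-\mu)b_vN_v$;
- deaths, at rate $(d_v+\sum_w c_{vw}N_w/K)N_v$;
- births of mutants, at rate $\mu b_um_{uv}N_u$ for each edge $u\to v$.

Here $b_v,d_v,c_{vv},m_{uv}>0$ and $c_{vw}\ge0$. Put $\mu=e^{-\ell}$ and $K=e^{\alpha\ell}$, and let $\ell\to\infty$. We write $N(t)$ for the population at real time $\ell t$; rates always refer to real time. Set
$$X_v=\ell^{-1}\ln(1+N_v),\qquad Z=N/K,\qquad f_v(n)=b_v-d_v-\sum_wc_{vw}n_w .$$

**Previous results.** Champagnat [4] and Champagnat and Méléard [5] treated rare mutations on the scale $1/(K\mu)$. Following [10, 7], Coquille, Kraut and Smadi [8] proved a law of large numbers for $X$ on general graphs. Their induction over invasions stops at simultaneous invasions and does not go beyond an accumulation of invasion times. Costa, Czuppon and Forien [9] recently passed such an accumulation point in a four-type predator–prey model.

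On longer scales, Bovier, Coquille and Smadi [2] showed that a fitness valley of width $L>\alpha$ is crossed at a time of order $1/(K\mu^L)$. Esser and Kraut [11] extended this to general graphs and obtained jump processes between evolutionary stable conditions (ESCs). See [12] for periodic environments and [3] for a recent account.

The multi-scale theorem of [11] assumes that the population cannot be trapped in a cycle of faster transitions (their Assumption 3). The remark following that assumption leaves the general case open. It predicts that a cycle is left along a shortest valley, at a time of order $1/(K\mu^L)$.

**What is new.** A trapped population repeats its sweeps polynomially many times, so polynomially rare deviations during a sweep can decide how it escapes.

- Theorem 1 computes the cost of all such deviations. To my knowledge it is the first large deviation principle for $X$.
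- Corollary 2 is a law of large numbers that continues through simultaneous invasions and accumulation points.
- Theorem 3 describes all polynomial time scales, with no restriction on cycles between ESCs.
- Theorem 5 disproves the prediction of [11].

We obtain exponents, not the prefactors that [11] obtains without trapping cycles. We also impose a global condition on the competition, (H1) below, which [11] does not.

## 2. Results

Throughout we assume:

**(H1)** For each $A\subset V$ there are $n^A\in\mathbb R_+^A$ and weights $\pi^A_v>0$ such that
$$\sum_{v\in A}\pi^A_v(n^A_v-n_v)f_v(n)>0\qquad\text{for all }n\in\mathbb R_+^A\setminus\{n^A\}.$$

**(H2)** $f_v(n^A)\ne0$ for every $v\in V$ with $n^A_v=0$.

Vectors are extended by zero outside $A$. Varying one coordinate in (H1) shows that $n^A$ is *saturated*: $f_v(n^A)\le0$ on $A$, with equality on its support. By (H1), it is the only saturated point of $\mathbb R^A_+$.

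Condition (H1) says that Volterra's function is a strict Lyapunov function (see [14]). It holds if $Dc+c^{\mathsf T}D$ is positive definite for some positive diagonal $D$. It also holds for constant $c$ when the numbers $b_v-d_v$ are distinct. Condition (H2) is the usual non-degeneracy assumption of [8, 11].

### The action

For a path $x:[0,T]\to[0,\alpha]^V$ put
$$p_v=\max_{u\to v}x_u,\qquad A(t)=\{v:x_v(t)=\alpha\},\qquad n(t)=n^{A(t)},\qquad F_v(t)=f_v(n(t)),$$
with $\max\emptyset=0$. The path is **admissible** if it is Lipschitz, $x_v\ge p_v-1$, and
$$\dot x_v\ge F_v\ \text{ a.e. on }\{x_v>0\},\qquad \dot x_v=F_v\ \text{ a.e. on }\{x_v>(p_v-1)_+\}.$$

The path does not show whether a trait at level $0$ is alive. A **schedule** for $x$ supplies this information. It is a finite list of *entries* $(v,[s,t])$, with $0\le s\le t\le T$, that satisfies two conditions.

- Each entry is *initial* or *seeded*. Initial means $s=0$ and $x_v(0)>0$. A seeded entry has a designated parent $(u,[s',t'])$ earlier in the list, with $u\to v$ and $s\in[s',t']$.
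- The union $L_v$ of the intervals of $v$ contains $\{x_v>0\}$.

Its cost is the sum of a seeding cost and a holding cost:
$$\sum_{\text{seeded entries}}(1-x_u(s))_+\;+\;\sum_v\int_{L_v\cap\{x_v=0\}}|F_v(t)|\,dt .$$
Let $I(x)$ be the infimum of this cost over all schedules. Put $I(x)=\infty$ if $x$ is not admissible.

Let $x^0\in[0,\alpha]^V$ satisfy $x^0_v\ge x^0_u-1$ on edges. Deterministic initial states are **clean with limit $x^0$** if $X(0)\to x^0$, the total size $|N(0)|$ is $O(K)$, and $N_v(0)=0$ whenever $x^0_v=0$.

**Theorem 1.** *Fix $z\in[0,\infty]^V$ with $z_v\le z_u+1$ on edges. There is a countable set $\mathcal A\supset\mathbb N$ such that the following holds for $\alpha\notin\mathcal A$. For every $T\in\mathbb N$ and all clean initial states with limit $x^0=(\alpha-z)_+$, the process $X$ satisfies the large deviation principle in $D([0,T],\mathbb R^V)$ with speed $\ell$ and good rate function $I$, restricted to paths starting at $x^0$.*

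*The upper bound holds for every $\alpha\notin\mathbb N$. If $z=\operatorname{dist}(R,\cdot)$ for some $R\subset V$, then $\mathcal A\cap(0,1)=\emptyset$.*

Say that $x$ has a *tie* at $t$ if some $v$ with $x_v(t)=0$ and $F_v(t)>0$ satisfies both of the following:

- $p_v(t)=1$, or $x_v$ is positive at times increasing to $t$;
- $p_v$ does not exceed $1$ immediately after $t$.

**Corollary 2.** *Let $\alpha\notin\mathbb N$ and take clean initial states with limit $x^0$. There is a path $x$ from $x^0$ with $I(x)=0$. If it has no tie in $[0,T)$, then $X\to x$ uniformly and $Z\to n$ in $L^1[0,T]$, in probability.*

### All polynomial time scales

As in [11], $R\subset V$ is an **ESC** if $\operatorname{supp}n^R=R$ and $f_v(n^R)<0$ whenever $0<\operatorname{dist}(R,v)<\alpha$. Its profile $x^R=(\alpha-\operatorname{dist}(R,\cdot))_+$ is a constant admissible path of zero cost. Let $\mathcal E$ be the set of ESCs, including $\emptyset$. A path *rests* on an interval if it equals some $x^R$, $R\in\mathcal E$, there.

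Esser and Kraut assume that the $\ln K$-dynamics reaches an ESC after a valley crossing. We need the corresponding property for all paths of bounded cost.

**(H3)** For every $M$ there is $T$ such that every path on $[0,T]$ that starts at an ESC profile and has $I\le M$ rests on at least $M$ of the intervals $[k-1,k]$, $k\in\mathbb N$.

For a small $\eta_0>0$, fixed in Lemma 11, the population is *at $R$* if it lies in
$$B_R=\{N:\ \|X-x^R\|\le\eta_0,\ N_v=0\text{ whenever }x^R_v=0\}.$$
Here $\|\cdot\|$ is the supremum norm. For $\mathcal B\subset\mathcal E$, let $\tau_{\mathcal B}$ be the hitting time of $\bigcup_{R\in\mathcal B}B_R$.

Let $U(R,R')$ be the infimum of $I$ over paths of any duration from $x^R$ to $x^{R'}$. For $\theta>0$, add a point $\dagger$ with $U(R,\dagger)=\theta$. Consider the maps $g:\mathcal E\setminus\mathcal B\to\mathcal E\cup\{\dagger\}$ without cycles or fixed points, with weight $|g|=\sum_RU(R,g(R))$. Let $\operatorname{last}_g(R)$ be the last element of $\mathcal E$ on the orbit of $R$. Define
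$$J^{\mathcal B}_\theta(R,R')=\min\{|g|:\operatorname{last}_g(R)=R'\}-\min_g|g| .$$

**Theorem 3.** *Let $\alpha$ lie outside a countable set, which is disjoint from $(0,1)$, and assume (H3). Start from clean initial states with limit $x^R$, $R\in\mathcal E$. For every $\theta>0$:*

1. *The expected fraction of $[0,\mu^{-\theta}]$ spent at $R'$ is $\mu^{J^\emptyset_\theta(R,R')+o(1)}$. The expected fraction spent at no ESC tends to $0$.*
2. *If $R\notin\mathcal B\neq\emptyset$, then*
$$\mathbb P(\tau_{\mathcal B}\le\mu^{-\theta})=\mu^{\min_{R'\in\mathcal B}J^{\mathcal B}_\theta(R,R')+o(1)},\qquad \mathbb P(\tau_{\mathcal B}>\mu^{-\theta})\le\mu^{\min_{R'\notin\mathcal B}J^{\mathcal B}_\theta(R,R')-o(1)}.$$

An infinite exponent means that the quantity is *negligible*, that is, $O(\mu^M)$ for every $M$.

**Proposition 4.** *Call $v$ viable if $b_v>d_v$. Condition (H3) holds if every directed path of positive length between two viable traits, possibly equal, is longer than $\alpha$. In particular it holds on every graph when $\alpha<1$. It also holds whenever $c$ is symmetric.*

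### How a cycle is left

Crossing a valley of width $L$ from an ESC costs $L-\alpha$, which gives the scale $1/(K\mu^L)$ of [2, 11]. Cycles produce other scales.

**Theorem 5.** *Let $0<\alpha<1$ and $1<\rho<1+1/\alpha$. There is a model with four traits, satisfying (H1)–(H3), whose nonempty ESCs are $\{1\},\{2\},\{3\}$ and $R_*=\{1,2,3\}$. Its valley crossings form the closed cycle $\{1\}\to\{2\}\to\{3\}\to\{1\}$. Nevertheless, from any state of this cycle,*
$$\frac{\ln\tau_{\{R_*\}}}{\ln(1/\mu)}\longrightarrow 3-3\alpha+\alpha\rho\qquad\text{in probability.}$$

Here $\rho$ is a ratio of two invasion fitnesses. The "width" $L$ in $1/(K\mu^L)$ therefore varies continuously with the ecology and takes every value in $(3-\alpha,4-\alpha)$.

## 3. Admissible paths

Let $f_*$ be the smallest nonzero value of $|f_v(n^A)|$. For $S\subset V$ put $W_S=\sum_v\pi^S_vn^S_vx_v$. Since $n_v(t)F_v(t)=0$ and $n(t)$ takes finitely many values, (H1) gives $c_*>0$ such that
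$$\sum_v\pi^S_vn^S_vF_v(t)\ge c_*\mathbf 1\{n(t)\ne n^S\}\qquad\text{whenever }A(t)\subset S.\tag{1}$$

**Lemma 6.** *Let $x$ be admissible.*

*(a) If $A(t)\subset S$ on $[t_0,t_1]$ and $n(t_0)=n^S$, then $n=n^S$ on $[t_0,t_1]$.*

*(b) Let $\varphi\ge0$ be a Lipschitz path with $\varphi_v\ge\varphi_u-1$ on edges, and let $\Delta=\max_v(x_v-\varphi_v)$. For a.e. $t$ with $\Delta>0$, some maximiser $v$ satisfies $\dot\Delta=F_v-\dot\varphi_v$.*

*(c) Every $t_0<T$ has a right neighbourhood on which $n=n(t_0)$ and*
$$x_v(t)=\max_{u\in\Sigma}\big[x_u(t_0)+F_u\,(t-t_0)-\operatorname{dist}(u,v)\big]_+ .\tag{2}$$
*Here $\Sigma$ consists of the traits positive at $t_0$, together with the traits with $F_u>0$ that are positive immediately after $t_0$.*

*(d) If $n$ is constant on $[t_0,t_1]$ and $t_1-t_0>2\alpha/f_*$, then $x$ rests on $[t_0+\alpha/f_*,\,t_1-\alpha/f_*]$.*

*Proof.* (a) At $t_0$ the function $W_S$ takes its largest possible value. By (1) it cannot decrease while the traits of $\operatorname{supp}n^S$ are positive. These traits therefore stay at $\alpha$. Then $n^S$ is saturated in $A(t)$, so $n(t)=n^S$.

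(b) Choose the maximiser with the largest $x_v$; it has $x_v>0$. If $x_v=x_u-1$ for some $u\to v$, then $u$ would be a maximiser with larger $x_u$. Hence $x_v>(p_v-1)_+$ and $\dot x_v=F_v$.

(c) Near $t_0$ we have $A(t)\subset A(t_0)$, so (a) makes $n$ constant. A trait with $F_v>0$ stays positive once it is positive. After shrinking the neighbourhood, such a trait is either in $\Sigma$ or identically zero.

Let $\varphi$ be the right side of (2). Admissibility gives $x\ge\varphi$, with equality at $t_0$. Each $\varphi_v$ is convex, so $\dot\varphi_v\ge F_v$ for $v\in\Sigma$ and $\dot\varphi_v\ge0$ for $v\notin\Sigma$. A positive trait outside $\Sigma$ has $F_v\le0$. By (b), $\Delta$ stays zero.

(d) Let $R=\operatorname{supp}n$. A trait with $F_v>0$ vanishes up to time $t_1-\alpha/f_*$, since otherwise it would exceed $\alpha$. Up to that time, every positive trait outside $R$ thus has $F_v\le-f_*$. Since $x\ge x^R$, the set $R$ is an ESC. Now apply (b) with $\varphi=x^R$. ∎

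Part (c) has three consequences.

- Admissible paths have a common Lipschitz constant.
- Off a closed set $\Theta\ni0,T$, the path is locally affine and $n$ is locally constant. Every point of $\Theta$ is isolated from the right, so $\Theta$ is countable.
- If $\alpha\notin\mathbb N$, each set $\{x_v=1\}$ is countable. Indeed, on a flat piece at level $1$, (2) gives $u$ with $F_u=0$ and $x_u-\operatorname{dist}(u,v)=1$. By (H2), $x_u=\alpha$, so $\alpha\in\mathbb N$.

## 4. Only admissible paths have polynomial probability

Put $\hat X_v=\max_u(X_u-\operatorname{dist}(u,v))\ge X_v$.

**Lemma 7.** *Let $C_0$ be a large enough constant, and fix $T$ and $C_1\ge C_0$. There are events $G_\ell$ whose complements are negligible, uniformly over $|N(0)|\le C_1K$, with the following properties.*

*On $G_\ell$ we have $|Z|\le C_1+1$ on $[0,T]$, and $|Z|\le C_0$ at integer times in $[1,T]$.*

*Every sequence of trajectories taken from the $G_\ell$, with $\ell\to\infty$, has a subsequence along which $\hat X$ converges uniformly to an admissible path $x$, and $Z\to n$ in $L^1$. Moreover $\hat X-X\to0$ uniformly on $[\ell^{-1/2},T]$, and on $[0,T]$ if this holds at time $0$.*

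*Proof.* We use Bernstein's inequality [16, Appendix B]. For a martingale $Y$ started at $0$ with jumps at most $j$,
$$\mathbb P(\sup|Y|\ge1,\ \langle Y\rangle\le\sigma^2)\le2\exp\big(-1/(2\sigma^2+2j)\big).$$
This is negligible when $j$ and $\sigma^2$ are exponentially small in $\ell$. Fix $\eta>0$. Each estimate below holds outside a negligible event.

*Total size.* The total birth rate is at most $C|N|$ and the total death rate is at least $c|N|^2/K$. So $h=2^{|N|}$ satisfies $\mathcal Lh\le-Kh+CK2^{C'K}$, where $\mathcal L$ is the generator and $C'$ is a constant. Optional stopping and Markov's inequality give both size bounds for $C_0\ge C'+1$. We may now assume that all per capita rates are bounded.

*Growth.* While $X_v\ge\eta$, clonal births and deaths give $\ln(1+N_v)$ the drift $f_v(Z)+o(1)$. Their jumps and rate of quadratic variation are $O(e^{-\eta\ell})$. Mutations only increase $N_v$. Hence, for all $s<t$ with $X_v\ge\eta$ on $[s,t]$,
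$$X_v(t)-X_v(s)\ge\int_s^tf_v(Z)-o(1).\tag{3}$$
If also $X_v\ge X_u-1+\eta$ for all $u\to v$, mutations contribute drift and quadratic variation at rate $O(e^{-\eta\ell})$. Then (3) is an equality up to $o(1)$. From (3) we get, for all $s<t$,
$$X_v(t)\ge X_v(s)-C(t-s)-2\eta.\tag{4}$$

*Equicontinuity.* Let $\Psi_v=e^{\eta\ell}+\sum_u\mu^{\operatorname{dist}(u,v)}N_u$. Its jumps have size at most $1$. Since $\operatorname{dist}(w,v)\le\operatorname{dist}(u,v)+1$ for $w\to u$, the sum over channels of rate times jump size is at most $C\Psi_v$. Thus $\ln\Psi_v$ has bounded drift, and its jumps and rate of quadratic variation are $O(e^{-\eta\ell})$. As $\ell^{-1}\ln\Psi_v=\max(\eta,\hat X_v)+o(1)$,
$$|\hat X_v(t)-\hat X_v(s)|\le C|t-s|+2\eta.\tag{5}$$

*Mutation inflow.* Let $u\to v$ and $y\in\eta\mathbb N$. Suppose that $X_u\ge1+y+\eta$ and $X_v\le y$ throughout $[k/\ell,(k+1)/\ell]$. By Poisson tail bounds, trait $v$ then receives at least $ce^{(y+\eta)\ell}$ mutants and has at most $e^{(y+\eta/2)\ell}$ deaths. This contradicts $X_v\le y$.

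A union bound over $k$ and $y$, together with (4), gives $X_v(t+2/\ell)\ge X_u(t)-1-O(\eta)$. Iterating along shortest paths and using (4) and (5), we get $\hat X-X=O(\eta)$ on $[\ell^{-1/2},T]$. The claim for earlier times follows from (4) and (5).

*Balance.* The drift of $Z_v$ is $Z_vf_v(Z)+O(\mu)$. Its martingale part has jumps $1/K$ and quadratic variation $O(\ell/K)$. Since $Z_v$ is bounded,
$$\sup_t\Big|\int_0^tZ_vf_v(Z)\Big|=o(1).\tag{6}$$

Define $G_\ell$ by these estimates, with $\eta\to0$ slowly enough.

*The limit.* We average with occupation measures, as in [15]. Along a subsequence, $\hat X$ converges uniformly to a Lipschitz path $x$ in $[0,\alpha]^V$ with $x_v\ge p_v-1$, and $dt\,\delta_{Z(t)}$ converges weakly to some $dt\,\nu_t$. By (3), the differential conditions for admissibility hold with $\int f_v\,d\nu_t$ in place of $F_v$.

For a.e. $t$, three facts hold:

- $\nu_t$ is carried by $\mathbb R_+^{A(t)}$, because $Z_v\to0$ where $x_v<\alpha$;
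- $\int f_v\,d\nu_t=\dot x_v=0$ for $v\in A(t)$, because a derivative vanishes a.e. on a level set;
- $\int n_vf_v(n)\,\nu_t(dn)=0$ for all $v$, by (6).

The expression in (H1), with $A=A(t)$, therefore has zero integral against $\nu_t$. This forces $\nu_t=\delta_{n(t)}$. So $x$ is admissible and $Z\to n$ in $L^1$. ∎

Both bounds in Theorem 1 use the following device. Give each channel $e$, of rate $\lambda_e$, a predictable multiplier $g_e\ge0$, and put
$$\mathcal M=\prod_{\text{jumps}}g_e\cdot\exp\Big(-\ell\int_0^T\sum_e(g_e-1)\lambda_e\,dt\Big).$$
Then $\mathbb E\mathcal M\le1$. If the changes of rate are bounded, $\mathcal M$ is the density of the law with rates $g_e\lambda_e$.

## 5. The upper bound

**Proposition 8.** *Let $\alpha\notin\mathbb N$ and take clean initial states. Let $\Gamma_\ell$ be events with $\mathbb P(\Gamma_\ell)\ge e^{-a\ell-o(\ell)}$ along a sequence of $\ell$.*

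*(a) After passing to a subsequence and to subevents obeying the same bound, $X$ converges uniformly on $\Gamma_\ell$ to an admissible path $x$.*

*(b) Any such limit has $I(x)\le a$. More precisely, suppose that $N_w(t)>0$ on $\Gamma_\ell$ for finitely many given pairs $(w,t)$. Then for each $\varepsilon>0$ there is a schedule of cost at most $a+\varepsilon$ with $t\in L_w$ for all these pairs.*

*Proof.* (a) Intersect with $G_\ell$. By Lemma 7, for each $k$, finitely many balls of radius $1/k$ contain all remaining trajectories when $\ell$ is large. Use the pigeonhole principle and a diagonal argument.

(b) **Step 1: extracting a schedule.** Let $E_v$ be the closed $r$-neighbourhood of $\{p_v\ge1\}$ in $[0,T]$, and let $k_v$ be its number of components. As $r\to0$,
$$r(k_v-1)\le|E_v\setminus\{p_v\ge1\}|\to0 .$$
At the left end of each component, $p_v\ge1-Cr$. Also, $\{p_v\ge1,\ x_v=0\}\subset\{p_v=1\}$ is null. So for small $r$, seeding each $v$ at these left ends and holding it throughout $E_v$ costs at most $\varepsilon$ in total. Fix such an $r$, with $Cr<1$.

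Off $E_v$ we have $p_v\le1-2\delta$ for some $\delta>0$. Call a mutation into $v$ *costly* if it occurs off $E_v$. While $\|X-x\|\le\delta$, costly mutations have total rate $O(e^{-\delta\ell})$. The part of $\Gamma_\ell$ with more than $k_0$ of them has probability at most $(C\ell e^{-\delta\ell})^{k_0}$. Choose $k_0>a/\delta$ and discard that part.

From each trajectory make a list of entries:

- one starting at $0$, for each initially present trait;
- one starting at each costly mutation;
- one covering each component of each $E_v$.

Prolong each entry until its trait is next absent, or until $T$. Every stretch of time during which a trait is present then lies in one entry.

Order the entries by starting time, with initial entries first. A costly mutation has a living parent, which lies in an earlier entry. At the left end $s$ of a component of $E_v$, a trait $u\to v$ with $x_u(s)=p_v(s)$ is present near $s$. It too lies in an earlier entry.

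The lists have bounded length. If endpoints are rounded to multiples of $1/\ell$, there are only $\ell^{O(1)}$ lists, so we may assume that the rounded list is constant on $\Gamma_\ell$. Along a subsequence it converges to a schedule for $x$ that contains the prescribed pairs. Let $a'$ be its cost.

By Lemma 6(c), we can choose for each $v$ finitely many disjoint compact intervals $D$ in the interior of $(L_v\setminus E_v)\cap\{x_v=0\}$. We choose them so that $F_v$ is constant on each, none contains an endpoint of an entry, and
$$a'\le2\varepsilon+\sum_{\text{costly}}(1-x_u(s))+\sum_{(v,D)}|F_v|\,|D|.\tag{7}$$
On $\Gamma_\ell$, for large $\ell$, trait $v$ is present throughout $D$, receives no mutants there, and has size $e^{o(\ell)}$.

**Step 2: test functions.** Fix $\gamma\in(0,1)$ and one pair $(v,D)$. Put $F=F_v$, $b=b_v$ and $d=b-F>0$. By (H2), $F\ne0$. Let $\mathcal G$ generate the linear birth–death process with rates $b,d$. We need a function $h$, positive for $k\ge1$, with $h(0)=0$ and
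$$\mathcal Gh\le-\gamma|F|h,\qquad k\,|h(k\pm1)-h(k)|\le Ch(k),\qquad|\ln h(k)|\le C\ln(1+k)\qquad(k\ge1).\tag{8}$$

If $F<0$, take $h(k)=k$. If $F>0$, put $q=d/b$ and
$$h(k)=\int_q^1ks^{k-1}w(s)\,ds,\qquad w(s)=\Big(\frac{1-s}{s-q}\Big)^\gamma .$$
We have $\mathcal Gs^k=\chi(s)\,\partial_ss^k$ with $\chi(s)=-b(1-s)(s-q)$. Moreover $\chi w'=\gamma Fw$, and $\chi w$ vanishes at both ends. Integration by parts gives $\mathcal Gh=-\gamma Fh$. Finally,
$$\int_q^1 s^{k-1}w\,ds\asymp k^{-1-\gamma},\qquad\int_q^1 s^{k-1}(1-s)w\,ds\asymp k^{-2-\gamma},$$
which gives the other two bounds in (8).

**Step 3: the estimate.** On $D$, when $N_v\ge1$, give the clonal birth and death channels of $v$ the multipliers $h(N_v\pm1)/h(N_v)$. On $\Gamma_\ell$ their product telescopes to $e^{o(\ell)}$. By (8), these two channels satisfy
$$\sum(g_e-1)\lambda_e\le-\gamma|F|+C|f_v(Z)-F|+C\mu .$$
The error terms integrate to $o(1)$ by Lemma 7.

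Off $E_v$, give the channel $u\to v$ the multiplier $\exp\big(\ell(1-x_u(t)-\varepsilon/k_0)\big)$. On $\Gamma_\ell$, the product $g_e\lambda_e$ is then exponentially small. All other multipliers are $1$.

By (7), $\ln\mathcal M\ge\ell(\gamma a'-3\varepsilon-o(1))$ on $\Gamma_\ell$. Since $\mathbb E\mathcal M\le1$, we get $\gamma a'\le a+3\varepsilon$. As $\gamma<1$ and $\varepsilon>0$ are arbitrary, the claim follows. ∎

## 6. The lower bound

The obstacle is grazing. Suppose a trait reaches level $0$ just as it becomes fit. It may still have $e^{o(\ell)}$ individuals, which can be too many to remove at polynomial cost. We first treat paths without this defect.

Call an admissible path **regular** if, for each $v$:

- (i) $\{x_v>0\}$ is a finite union of intervals with disjoint closures; write $P_v$ for its closure;
- (ii) $p_v<1$ off $P_v$;
- (iii) $F_v(t)<0$ at every right endpoint $t<T$ of a component of $P_v$.

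**Proposition 9.** *Let $\alpha>0$, and let $x$ be regular with a schedule of cost $a$. For clean initial states with limit $x(0)$ and every $\eta>0$,*
$$\liminf\ell^{-1}\ln\mathbb P(\|X-x\|<\eta)\ge-a .$$

*Proof.* **Step 1: preparation.** Fix $\varepsilon>0$. Delete the entries that start at $T$, and prolong the others slightly to the right within $[0,T]$. This adds at most $\varepsilon$ to the cost. All entries $(v_j,[s_j,t_j])$ now have positive length, and the endpoints in (iii) are interior to $L_v$.

Consider a linear birth–death process with rates $b=b_v$ and $d=b-F$, where $F$ is a nonzero value of $f_v(n^A)$. Kill it on leaving $\{1,\dots,M\}$. Let $-\Lambda_M$ be its principal eigenvalue and $\psi$ its positive right eigenvector, with $\psi(0)=\psi(M+1)=0$.

The killed return probability satisfies $p^M_{11}(t)\le e^{-\Lambda_Mt}$. As $M\to\infty$ it increases to
$$p_{11}(t)=\frac{F^2e^{Ft}}{(be^{Ft}-d)^2}=e^{-|F|t+O(1)} .$$
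So we can fix a large $M$ with $\Lambda_M\le|F|+\varepsilon$ for all $v$ and $F$.

Call the components of $[0,T]\setminus P_v$ *gaps*. In each gap that follows a component of $P_v$, choose a compact *descent interval* of positive length near its left end. By (iii), we can arrange that from this left end through the descent interval we stay in $L_v$ and $F_v$ is a negative constant.

Next choose finitely many disjoint compact *holding intervals* in the interior of $L_v\setminus P_v$. Each has constant $F_v$ and lies after the descent interval of its gap, if there is one. We make these choices so that the holding intervals cover all but measure $\varepsilon/M$ of $L_v\setminus P_v$.

**Step 2: the change of measure.** Put $\omega=\ell^{-1/2}$. Define a law $\mathbb Q$ as follows.

A mutation channel is switched off whenever its rate is at most $1/\ell$. There is one exception. If entry $j$ is seeded from $u$, then during $[s_j+(j-1)\omega,\,s_j+j\omega]$, while $N_{v_j}=0<N_u$, the rate $\lambda$ of $u\to v_j$ is replaced by $\max(\lambda,1)$.

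Clonal births and deaths of $v$ are changed only when $1\le N_v\le M$:

| Time | Change |
|---|---|
| in $P_v$ | deaths are switched off |
| in a holding interval | multipliers $\psi(N_v\pm1)/\psi(N_v)$ |
| elsewhere in $L_v$ | births and deaths are switched off |
| outside $L_v$ | births are switched off |

All changes cease if the total size exceeds the bound of Lemma 7. Until then a trait cannot die out during $L_v$, so each entry causes at most one forced mutation.

Each forced mutation contributes at most $\ell+C$ to $\ln\mathcal M$, where $\mathcal M=d\mathbb Q/d\mathbb P$. All other changes involve bounded rates and bounded multipliers. So $\mathbb Q(\mathcal M>e^{C\ell})\to0$ for some $C$, and
$$\mathbb Q(G_\ell^c)\le\mathbb Q(\mathcal M>e^{C\ell})+e^{C\ell}\,\mathbb P(G_\ell^c)\to0 .$$

Let $\Omega_\ell$ be the part of $G_\ell$ on which the following four statements hold. Each has $\mathbb Q$-probability tending to $1$.

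**(Q1)** *$N_{v_j}\ge1$ on $[s_j+j\omega,t_j]$ for every $j$.* This follows by induction on $j$, since each window has real length $\sqrt\ell$.

**(Q2)** *For $s<t$ in one component of $P_v$,*
$$X_v(t)-X_v(s)\ge\int_s^t\min\big(b_v/3,\ f_v(Z)-f_*/2\big)-o(1).$$
Indeed, clonal births and deaths give $\ln(1+N_v)$ a drift of at least $b_v/3$ when $1\le N_v\le M$. When $N_v>M$ the drift is at least $f_v(Z)-C/M$, and we may assume $C/M\le f_*/2$. The martingale part has variance $O(\ell)$.

**(Q3)** *If $N_v>M$ and $v$ receives no mutants throughout a descent interval $[s,t]$, then*
$$N_v(t)\le\ell N_v(s)\exp\Big(\ell\int_s^tf_v(Z)\Big).$$
Indeed, $N_v\exp(-\ell\int f_v(Z))$, set to zero once either condition fails, is a supermartingale.

**(Q4)** *If $N_v\le M$ at the right end $t<T$ of a component of $L_v$, and $v$ receives no mutants during $[t,t+\omega]$, then $N_v(t+\omega)=0$.* This holds because only deaths occur there.

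**Step 3: $X\to x$ uniformly on $\Omega_\ell$.** Let $y$ be a limit point. It is admissible by Lemma 7. Let $t_*$ be the largest time such that $y=x$ on $[0,t_*]$. We claim:

> $(*)$ Suppose $t\le t_*$ lies in a gap of $v$, after its descent interval if there is one. Then for large $\ell$ we have $N_v\le M$ from the end of that interval, or from time $0$ if there is none, until slightly after $t$.

By (ii), the mutation channels into $v$ are off from the start of the descent interval, or from time $0$, until slightly after $t$. The only exceptions are forced mutations at $N_v=0$. On the descent interval, $X_v\to0$ and $\int f_v(Z)$ has a negative limit. By (Q3), $N_v\le M$ at some time in it. In a gap with no descent interval, $N_v(0)=0$. In a gap there are no clonal births at $N_v=M$. This proves $(*)$.

Suppose $t_*<T$. Immediately after $t_*$, both $x$ and $y$ have the form (2) with the same $F$. Take $v$ with $x_v(t_*)=0$ and $F_v>0$.

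- If $x_v>0$ immediately after $t_*$, then (Q2) shows the same for $y_v$.
- Otherwise (iii) shows that $t_*$ lies in a gap, after any descent interval of that gap. By $(*)$, $y_v=0$ immediately after $t_*$.

The two sets $\Sigma$ therefore agree, and $y=x$ beyond $t_*$. This contradiction shows that $y=x$.

**Step 4: the cost.** On $\Omega_\ell$, the contributions to $\ln\mathcal M$ are bounded as follows.

- Switching off mutations contributes $O(1)$.
- Forced mutations contribute at most $\ell\sum_j(1-x_u(s_j))_++o(\ell)$.
- In $P_v$, the time spent with $N_v\le M$ is $o(1)$, so the contribution is $o(\ell)$.
- On a holding interval $D$, we have $1\le N_v\le M$ and no incoming mutants, by (Q1) and $(*)$. The multipliers telescope to a bounded factor. Since $Z\to n$ in $L^1$, the contribution is $\ell\Lambda_M|D|+o(\ell)$.
- The rest of $L_v$ contributes at most $CM\ell\cdot\varepsilon/M$.
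- Outside $L_v$, the trait is present for a time $o(1)$, by $(*)$, (Q4) and (ii). The contribution is $o(\ell)$.

Hence $\ln\mathcal M\le\ell(a+C\varepsilon)$ on $\Omega_\ell$, with $C$ independent of $\varepsilon$. So $\mathbb P(\Omega_\ell)\ge\mathbb Q(\Omega_\ell)e^{-\ell(a+C\varepsilon)}$. ∎

Grazing is removed by raising the extinction threshold, which amounts to lowering $\alpha$. A generic shift of the threshold is also used in [6], for a law of large numbers without competition.

**Lemma 10.** *Let $x$ be admissible for $\alpha$, with a schedule of cost $a$. For all small $\delta>0$ outside a countable set, $x^\delta=(x-\delta)_+$ is a regular admissible path for $\alpha-\delta$. The same list is a schedule for $x^\delta$, and its cost tends to $a$ as $\delta\to0$.*

*Proof.* The sets $A(t)$ are unchanged, and so is $F$. The inequality $x_v\ge p_v-1$ is preserved. If $x^\delta_v>(p^\delta_v-1)_+$, then $x_v>(p_v-1)_+$. So $x^\delta$ is admissible. The seeding costs converge by continuity. The holding costs converge because $\{x_v\le\delta\}$ decreases to $\{x_v=0\}$.

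Take $\delta\notin\bigcup_vx_v(\Theta)$. Every time at which $x_v=\delta$ then lies inside an affine piece with nonzero slope and constant $F$. Such times are isolated, hence finite in number. This gives (i), with $P_v=\{x_v\ge\delta\}$. Off $P_v$ we have $p_v\le x_v+1<1+\delta$, which gives (ii). At a downward crossing, $F_v\le\dot x_v<0$, which gives (iii). ∎

### Proof of Theorem 1

The upper bound follows from Proposition 8, applied to the event that $X$ lies in a given closed set.

For the lower bound, fix $T\in\mathbb N$. Let $O$ be an open uniform ball with rational radius and with centre in a fixed countable dense set of continuous paths. Let $P(\alpha)$ be the infimum of $\liminf\ell^{-1}\ln\mathbb P(X\in O)$ over all clean initial states with limit $(\alpha-z)_+$. Write $I_\alpha$ for the rate function of the theorem. For rational $q$, put
$$Y=\{\alpha:\ P(\alpha)<q<-\inf_OI_\alpha\}.$$

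If $\alpha\in Y$, some path in $O$ has a schedule of cost less than $-q$. Lemma 10 and Proposition 9 give $P(\alpha-\delta)>q$ for all small $\delta$ outside a countable set. So every point of $Y$ is the right end of an open interval that meets $Y$ in a countable set.

The union of these intervals is a countable union of them, so it meets $Y$ in a countable set. Every other point of $Y$ is the right end of a component of that union. Thus $Y$ is countable. Let $\mathcal A$ be the union of $\mathbb N$ and all the sets $Y$, over $T$, $O$ and $q$. Off $\mathcal A$, the lower bound holds for all open sets.

Now let $\alpha<1$ and $z=\operatorname{dist}(R,\cdot)$, so that $x^0\in\{0,\alpha\}^V$. The constraint $x_v\ge p_v-1$ is never active. With $\lambda=\alpha/(\alpha-\delta)$, the path $t\mapsto\lambda x^\delta(t/\lambda)$ is therefore regular and admissible for $\alpha$ itself, and it starts at $x^0$. It tends to $x$, and the rescaled schedule costs at most $a+o(1)$ as $\delta\to0$. Proposition 9 gives the lower bound at $\alpha$.

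Finally, the level sets of $I$ are relatively compact by the common Lipschitz bound. If $x^k\to x$ and $I(x^k)\le a$, the lower bound gives every ball around $x$ probability at least $e^{-a\ell-o(\ell)}$. Shrink the ball slowly and apply Proposition 8 to get $I(x)\le a$. So $I$ is good. ∎

### Proof of Corollary 2

Proposition 8 with $a=0$ gives a path $x$ with $I(x)=0$. If $X$ does not converge to $x$ in probability, it also gives a path $y\ne x$ with $I(y)=0$. Let $t_*$ be the time at which they separate, and take $v$ with $x_v(t_*)=0$ and $F_v(t_*)>0$.

By (2), whether $p_v$ exceeds $1$ immediately after $t_*$ depends only on $x(t_*)$. If it does, then $v\in\Sigma$ for both paths.

If it does not, the absence of ties gives $p_v(t_*)<1$, and either $t_*=0$ or $x_v=0$ on a left neighbourhood of $t_*$. An entry of $v$ containing $t_*$ is then seeded near $t_*$ or held on such a neighbourhood. Its cost is bounded below by a positive constant. So $v\notin\Sigma$ for both paths.

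By (2) the paths agree beyond $t_*$, a contradiction. The convergence of $Z$ follows from Lemma 7. ∎

## 7. Polynomial time scales

We prove Theorem 3 for $\alpha$ outside the sets $\mathcal A$ belonging to $z=\operatorname{dist}(R,\cdot)$, $R\subset V$. Put $\kappa=\min(f_*,\lceil\alpha\rceil-\alpha)$.

If $x^R_w=0$, every $u\to w$ has $x^R_u\le\alpha-\lfloor\alpha\rfloor$. This yields:

> $(**)$ If $x$ rests on $[k-1,k]$, $x_w(k)=0$ and $k\in L_w$, then the schedule pays at least $\kappa$ during $(k-1,k]$.

Indeed, the entry containing $k$ is either seeded in $(k-1,k]$ or held throughout it.

**Lemma 11.** *There are $\eta_0,\kappa'>0$ and $\eta_\ell\to0$ with the following properties. Put*
$$B_R^*=\{N\in B_R:\ \|X-x^R\|\le\eta_\ell,\ |N|\le C_0K\}.$$
*From any state of $B_R$ with $|N|\le(C_0+1)K$, we have $\mathbb P(N(1)\notin B^*_R)\le e^{-\kappa'\ell}$ for large $\ell$. From $B_R^*$, the process stays in $B_R$ up to any fixed time with probability tending to $1$, uniformly.*

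*Proof.* Let $\eta_1=\frac12\min(\lceil\alpha\rceil-\alpha,\ \alpha-\lfloor\alpha\rfloor)$. While $\|\hat X-x^R\|\le\eta_1$, mutations into $\{v:x^R_v=0\}$ have rate $O(e^{-\eta_1\ell})$. So, except with probability $e^{-\kappa'\ell}$, the event $G_\ell$ holds and no such mutation occurs during this period.

Let $x$ be a limit of these trajectories, and put $\eta=\|x(0)-x^R\|\le\eta_0$. Until $x$ leaves the $\eta_1$-neighbourhood of $x^R$, it vanishes where $x^R$ does, the traits of $R$ are positive, and $A(t)\subset R$.

Initially $W_R$ is within $C\eta$ of its maximum. By (1) and Lemma 6(a), $n=n^R$ from a time $C\eta$ on. From then on $x\ge x^R$, and Lemma 6(b) gives $x=x^R$ after a further time $C\eta$. If $\eta_0$ is small, this happens before time $1$ and before the neighbourhood can be left.

Thus $X(1)\to x^R$ uniformly over these trajectories, which defines $\eta_\ell$. The last claim is the case $\eta=0$. ∎

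We take $\eta_0$ so small that the sets $B_R$ are disjoint. We enlarge $C_0$, and then $\eta_\ell$, so that the initial state lies in $B^*=\bigcup_RB^*_R$. Any sequence of states in $B_R^*$ is clean. Hence Theorem 1 and Proposition 8 give bounds that are uniform over $B^*_R$.

**Lemma 12.** *Given $\varepsilon>0$ and $M$, there are integers $T_1<T_2$ such that, for large $\ell$ and every initial state in $B^*_R$:*

*(a) $\mathbb P(N(T_1)\in B^*_{R'})\ge\mu^{U(R,R')+\varepsilon}$;*

*(b) $\mathbb P(N\text{ visits }B_{R'}\text{ by time }T_2)\le\mu^{\min(U(R,R'),M)-\varepsilon}$;*

*(c) $\mathbb P(N(k)\notin B^*\text{ for all integers }k\in[T_1,T_2])\le\mu^M$.*

*Proof.* (a) For each pair with $U(R,R')<\infty$, take a path $x$ with $I(x)\le U(R,R')+\varepsilon/2$. Prolong these paths to a common interval $[0,T_1-1]$, so that each rests during the last time unit. By Theorem 1, $X$ lies in a slowly shrinking ball around $x$ with probability at least $\mu^{I(x)+o(1)}$.

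Any schedule can be cut at $T_1-2$ and continued at no cost. So, by $(**)$, a schedule in which a trait with $x^{R'}_w=0$ is alive at the end costs at least $I(x)+\kappa$. By Proposition 8(b), the part of our event on which such a trait is present has probability at most $\mu^{I(x)+\kappa-o(1)}$. On the rest, $N(T_1-1)\in B_{R'}$. Now apply Lemma 11.

(c) Choose integers $j$ and $r$ with $j\kappa'>M+1$ and $r\kappa>M+2$. By (H3), choose $T_2$ so that every path on $[0,T_2-1]$ from an ESC with $I\le M+1$ rests on at least $T_1+j+r$ unit intervals.

Let $\Gamma_\ell$ be the event that the population is at an ESC at fewer than $j$ integer times in $[T_1,T_2-1]$. Suppose that $\mathbb P(\Gamma_\ell)\ge\mu^{M+1}$ along a sequence, and take a limit path from Proposition 8. At the ends of at least $r$ of its resting intervals, some trait at level $0$ is present. Fix these times and traits by the pigeonhole principle. Proposition 8(b) gives a schedule of cost at most $M+2$, while $(**)$ shows that it costs at least $r\kappa$. This is a contradiction, so $\mathbb P(\Gamma_\ell)<\mu^{M+1}$.

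By Lemma 11 and the Markov property, $j$ visits all fail to lead to $B^*$ with probability at most $e^{-j\kappa'\ell}$, up to a negligible term.

(b) By Lemma 11 and the strong Markov property, a visit to $B^*_{R'}$ by time $T_2+1$ is at least half as likely as the event in (b), up to a negligible term. A limit path of such trajectories passes through $x^{R'}$, so it costs at least $U(R,R')$. Apply Proposition 8. ∎

We use the following result of Freidlin and Wentzell [13, Ch. 6, Lemma 3.3]. Let a Markov chain live on a finite disjoint union $\bigcup_{i\in\mathcal I}\mathcal X_i$, and let $\mathcal W\subset\mathcal I$. Suppose that
$$a^{-1}p_{ij}\le P(\xi,\mathcal X_j)\le ap_{ij}\qquad(\xi\in\mathcal X_i,\ i\notin\mathcal W,\ j\ne i).$$
Then, from $\mathcal X_i$, the probability of first entering $\bigcup_{k\in\mathcal W}\mathcal X_k$ in $\mathcal X_j$ is within a factor $a^{4^{|\mathcal I|}}$ of
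$$\sum_{g:\ i\text{ leads to }j}\ \prod_kp_{k,g(k)}\Big/\sum_g\prod_kp_{k,g(k)}.$$
The sums run over cycle-free maps $g:\mathcal I\setminus\mathcal W\to\mathcal I$, and the denominator is assumed positive.

### Proof of Theorem 3

**The embedded chain.** Fix $\varepsilon\in(0,1)$ and a large $M$. Define a chain on $B^*$: one step runs the process until the first integer time $k\ge T_1$ with $N(k)\in B^*$.

Call a step from $B^*_R$ *bad* if it lasts longer than $T_2$, or if it visits some $B_{R'}$ with $U(R,R')=\infty$. Replace bad steps by staying in place for one time unit. By Lemma 12, this changes probabilities up to time $\mu^{-\theta}$ by $O(\mu^{M-\theta-1})$. Since $M$ is arbitrary, it suffices to study the modified chain.

For $R'\ne R$, its transition probability from $B^*_R$ to $B^*_{R'}$ is within a factor $2\mu^{-\varepsilon}$ of $\mu^{U(R,R')}$.

**Killing.** Stop the chain in $\mathcal B$. Kill it with probability $\mu^\theta$ at each step, using one cemetery for each ESC. The Freidlin–Wentzell lemma shows that the last ESC visited is $R'$ with probability $\mu^{J^{\mathcal B}_\theta(R,R')+O(\varepsilon)}$.

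Each exponent $J^{\mathcal B}_\theta(R,R')$ is Lipschitz in $\theta$ or identically infinite. Let $k=\mu^{-\theta+o(1)}$. Killing with parameter $\theta-\varepsilon$ occurs before step $k$, except with negligible probability. Killing with parameter $\theta+\varepsilon$ occurs after step $k$ with probability tending to $1$. The killing is independent of the chain. Comparing with these two killed chains gives the following for the first $k$ steps of the unkilled chain:

- the expected number of visits to $B^*_{R'}$ is $k\mu^{J^\emptyset_\theta(R,R')+O(\varepsilon)}$;
- it enters $\mathcal B$ with probability $\mu^{\min_{R'\in\mathcal B}J^{\mathcal B}_\theta(R,R')+O(\varepsilon)}$;
- it avoids $\mathcal B$ with probability at most $\mu^{\min_{R'\notin\mathcal B}J^{\mathcal B}_\theta(R,R')-O(\varepsilon)}$.

**Back to the process.** Steps last between $1$ and $T_2$. By Lemma 11, a step from $B^*_{R'}$ stays in $B_{R'}$ with probability tending to $1$. By Lemma 12, a step from another ESC is at most $2\mu^{-2\varepsilon}$ times as likely to visit $B_{R'}$ as to end in $B^*_{R'}$.

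The three estimates therefore transfer to occupation and hitting times, and the expected fraction of time at no ESC vanishes. Let $\varepsilon\to0$ and $M\to\infty$. ∎

### Proof of Proposition 4

By Lemma 6(d), it suffices to show the following for a path from an ESC with $I\le M$. After removing intervals of bounded total length, $[0,T]$ splits into boundedly many intervals on which $n$ is constant. The bounds must not depend on $T$.

*Distant viable traits.* Let $V_+$ be the set of viable traits and $\varphi=(\alpha-\operatorname{dist}(V_+,\cdot))_+$. Non-viable traits always have $F_v<0$, so Lemma 6(b) gives $x\le\varphi$. Hence $A(t)\subset V_+$, and every seeding of a viable trait costs at least $\lfloor\alpha\rfloor+1-\alpha$.

Take a schedule of cost at most $M+1$. The set $S(t)=\{v\in V_+:t\in L_v\}$ contains $A(t)$, and it is constant on each of boundedly many intervals. On such an interval, (1) shows that the increment of $W_S$ is at least
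$$c_*|\{n\ne n^S\}|-C(M+1),$$
where the last term accounts for traits held at level $0$. Since $W_S$ is bounded, $n$ reaches $n^S$ within a bounded time. It stays there by Lemma 6(a).

*Symmetric $c$.* A maximiser of $\Phi(n)=\sum_v(b_v-d_v)n_v-\frac12n\cdot cn$ over $\mathbb R_+^A$ exists and is saturated. So $n^A$ is the unique maximiser. Since $A(s)\subset A(t)$ for $s$ near $t$, each change of $n$ strictly increases $\Phi(n)$. There are thus at most $2^{|V|}$ changes. ∎

## 8. Proof of Theorem 5

**The model.** Take the graph $1\to0\to2\to3\to1$. Trait $0$ has $b_0<d_0$ and $c_{00}=1$, and does not compete with the others. For $j\in\{1,2,3\}$, read cyclically, set
$$b_j-d_j=c_{jj}=1,\qquad c_{j+1,j}=1-s_j,\qquad c_{j-1,j}=1+a_j .$$
With $\sigma=1/(2\rho+4)$, choose
$$(s_1,s_2,s_3)=\sigma(2\rho+3,\ 2\rho+1,\ 2),\qquad(a_1,a_2,a_3)=\sigma(1,\ 2\rho+2,\ 2\rho).$$
On $\{1,2,3\}$, the matrix $c+c^{\mathsf T}$ has diagonal entries $2$ and off-diagonal entries $2-\sigma$. It is positive definite, so (H1) holds.

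When $j$ alone is resident, $j+1$ grows at rate $s_j$ and $j-1$ declines at rate $a_j$. So $n^{\{j,j+1\}}$ is supported on $j+1$, and $n^{R_*}$ has full support. This gives (H2) and the list of ESCs. Proposition 4 gives (H3). By Lemma 6(a), no path of finite cost connects $\emptyset$ with another ESC, so we ignore $\emptyset$.

The ratios $\rho_j=a_j/s_j$ satisfy
$$\rho_2>1,\qquad\rho_3=\rho>1,\qquad\rho_1\rho_2\rho_3<1 .$$
Always $x_0=0$. A seeding of trait $2$ therefore costs $1$, and any other seeding costs at least $1-\alpha$. Put $e_1=2-\alpha$ and $e_2=e_3=1-\alpha$. Leaving $\{j\}$ requires trait $j+1$. Hence $U(\{j\},R')\ge e_j$ for $R'\ne\{j\}$, with equality for $R'=\{j+1\}$.

We claim that
$$\min_j\big(U(\{j\},R_*)-e_j\big)=\Delta:=1-\alpha+\alpha(\rho-1).\tag{9}$$

**Lower bound in (9).** Consider a path from $\{j\}$ to $R_*$. At the $k$-th change of resident, trait $i=j+k$ takes over. Let $y_k=\alpha-x_{i+1}$ at that time; then $y_1=\alpha$.

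The following phase lasts at least $y_k/s_i$. During it, trait $i-1$ falls from $\alpha$ at rate $a_i$ until it reaches $0$. So
$$y_{k+1}\ge\min(\alpha,\rho_iy_k)>0 .$$
The path therefore passes through infinitely many phases before reaching $R_*$. In particular, both missing viable traits must be seeded.

For $j=3$, these seedings cost at least $e_3+e_1>e_3+\Delta$.

For $j\in\{1,2\}$, they cost at least $e_j+1-\alpha$. Since $\rho_2>1$, the first phase with resident $3$ starts with $y_k=\alpha$. It ends with an interval of length at least $\alpha/s_3-\alpha/a_3$ on which $x_2=0$. Trait $2$ is positive later. So either it is held throughout this interval, at cost at least $\alpha(\rho-1)$, or it is seeded again, at cost $1>\alpha(\rho-1)$. The total is at least $e_j+\Delta$.

**Upper bound in (9).** Start at $\{2\}$ and seed trait $3$. Seed trait $1$ at the moment when $3$ takes over. When trait $2$ reaches level $0$, hold it until $1$ takes over. This costs $e_2+\Delta$.

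From then on there is no further cost. The successive values of $y_k$ are $\alpha$, $\rho_1\alpha$, $\rho_1\rho_2\alpha$, $\rho_1\rho_2\rho_3\alpha$, and so on. After the first, they are less than $\alpha$ and decay geometrically. The phase lengths are summable, so the path reaches $x^{R_*}$ in finite time. This proves (9).

**The threshold.** Apply Theorem 3 with $\mathcal B=\{R_*\}$ and $\theta>e_1$. Put $e=e_1+e_2+e_3$.

- A map with an arrow into $R_*$ has weight at least $e+\Delta$. Equality holds for $\{3\}\to\{1\}\to\{2\}\to R_*$.
- A map with an arrow into $\dagger$ has weight at least $e-e_1+\theta$. Equality holds for $\{2\}\to\{3\}\to\{1\}\to\dagger$.

So $\mathbb P(\tau_{\mathcal B}\le\mu^{-\theta})$ tends to $0$ for $\theta<e_1+\Delta$, and to $1$ for $\theta>e_1+\Delta$. Finally, $e_1+\Delta=3-3\alpha+\alpha\rho$. ∎

**Remark.** Offering the population an exit valley does not restore the prediction of [11]. Attach to trait $1$ a directed valley of width $L\ge4$ ending in a new viable trait, with no competition between old and new traits. The law of the old traits is unchanged. Since $3-3\alpha+\alpha\rho<L-\alpha$, the cycle is still left long before the predicted time $1/(K\mu^L)$.

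Billiard and Smadi [1] observed that overlapping sweeps can create rock–paper–scissors dynamics. Here such an overlap, combined with the unlikely survival of a declining trait, sets the metastable time scale.
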